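\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\hd}[1]{\underline{\textbf{#1}}:}
\newcommand{\done}{\hspace{1cm}$\blacksquare$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CS}{\mathit{CS}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Characters of Complex Bundles, One Handle at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex bundle with connection over a manifold $X$ assigns a number modulo one to each closed odd-dimensional stably almost complex manifold with connection mapping to $X$. Simons and Sullivan proved that these numbers identify differential $K$-theory with an explicitly described group of characters, both for $\C$-linear and for unitary connections. We give a short direct proof. It rests on one statement: a differential $K$-class realizing a given character extends over a handle so as still to realize it. After thickening $X$ in Euclidean space we use this statement twice:

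\begin{center}
\begin{tabular}{|c|c|}
\hline
handles attached & conclusion \\
\hline
from the empty set up to $X$ & every character comes from a class \\
\hline
from $X$ up to a ball & the character determines the class \\
\hline
\end{tabular}
\end{center}

The proof does not use the Conner-Floyd theorem, $K$-homology, duality theorems, or torsion coefficients.

\vspace{.3cm}
History and Acknowledgement: The theorem and the construction of the characters are due to Simons and Sullivan [1], [2], who modeled them on the differential characters of [3]. The passage through $BU$ in Section 2 adapts an idea of Conner and Floyd [4]. The lemma on odd forms, reproved in Section 0, comes from [5] and [6].
\end{abstract}

\section*{Introduction}

Let $E$ be a complex vector bundle with connection $\nabla$ over $X$. Let $V$ be a closed odd-dimensional stably almost complex manifold (SAC), with a connection on its stable tangent bundle and a map to $X$. Then $V$ bounds a SAC $W$ over which the pulled back bundle and both connections extend, and the integral of $\ch(\nabla)\wedge\Todd(W)$ over $W$ is well defined modulo one. As a function of $V$ it obeys two rules, one for products $Q\times V$ and one for boundaries in $X$. Any additive function obeying these rules is called a $\hat K$-character (Section 1).

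Write $\hat K(X)$ for the Grothendieck group of bundles with connection up to Chern-Simons equivalence. Our goal is a simple proof of the main theorem of [1], whose name we keep.

\hd{Theorem DG} Let $X$ be a smooth manifold, possibly with boundary or corners, which is compact or more generally has the homotopy type of a finite complex. The construction above is an isomorphism from $\hat K(X)$ onto the group of $\hat K$-characters of $X$. This holds for $\C$-linear connections with values in $\C/\Z$, and for unitary connections with values in $\R/\Z$.

The proof in [1] starts from the theorem of Conner and Floyd [4], by which SAC bordism modulo the product rule is a homology theory. Using $\Z/n$-manifolds, their products, and profinite completion, it describes topological $K$-theory by $\Q/\Z$-valued periods (Theorem AT). It then compares two hexagons of exact sequences. The work of Freed [7], and of Hu [8] and Su [9] on real bundles, also goes through $\Z/n$-manifolds. Another route can be assembled from the literature. One identifies the flat classes with $K^{-1}(X;\R/\Z)$, identifies this group with the dual of $K$-homology, computes the pairing by eta invariants as in Lott [10], and passes from $K$-homology to SAC bordism by [4]. The characters on $K$-cycles of Benameur and Maghfoul [11] are tied to differential $K$-theory by the same duality, as Yamashita explains in [12].

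Here we construct the bundle directly, by obstruction theory. Over a handle of even index, the boundary rule produces an integer, which tells us what multiple of the Bott class to add. Over a handle of odd index we add a closed odd form. For this we must know that a certain character depends only on the Todd genus of the intersection of a cycle with the cocore. That is the one place where the product rule is needed, and it is proved in Section 2. Since each step extends the class already built, injectivity requires no further idea: a class with zero character extends, still with zero character, to a ball, where it must vanish.

From algebraic topology we quote only Bott's computation of $K$ of spheres, the Chern character of the Thom class, and the fact that SAC bordism is a homology theory with no odd coefficients. All three are already used in defining the character of a bundle. Sections 0 and 1 set up the definitions, and Sections 2 and 3 contain the proof. In Section 4 the integrality criterion for Chern characters and the description of $K(X)$ by periods, which precede Theorem DG in [1], are recovered as corollaries. The push forward and eta invariant results of [1] are applications of Theorem DG, and we do not revisit them.

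\section*{\S0. Background about Chern-Simons forms, bordism, and the Thom class}

We treat the two cases together. Either $\F=\C$, connections are $\C$-linear and forms are complex, or $\F=\R$, connections are unitary and forms are real. We put $I=[0,1]$ and omit pullbacks of forms under integral signs.

A connection with curvature $R$ has Chern character form $\ch(\nabla)=\mathrm{tr}\exp(iR/2\pi)$. Given $\nabla^0,\nabla^1$ on $E$, choose a connection $\bar\nabla$ over $I\times X$ with these ends, and set
\[
\CS(\nabla^0,\nabla^1)=\int_I\ch(\bar\nabla)\qquad\text{modulo exact forms.}
\]
By Stokes' theorem this is independent of $\bar\nabla$, and its differential is $\ch(\nabla^1)-\ch(\nabla^0)$. It is additive under direct sums, and $\CS(\nabla^0,\nabla^1)+\CS(\nabla^1,\nabla^2)=\CS(\nabla^0,\nabla^2)$. Tensoring both connections with a third one $\nabla$ multiplies it by $\ch(\nabla)$.

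\hd{Definition} Two connections on $E$ are $\CS$ equivalent if $\CS(\nabla^0,\nabla^1)=0$. The group $\hat K(X)$ is the Grothendieck group of bundles with connection, taken up to isomorphism and $\CS$ equivalence. An element $x$ has a closed even form $\ch(x)$ and an underlying class in $K(X)$.

\hd{Proposition 1} There is a natural homomorphism $a$ from odd forms modulo exact forms onto the kernel of $\hat K(X)\to K(X)$, such that
\[
a(\CS(\nabla^0,\nabla^1))=[E,\nabla^1]-[E,\nabla^0].
\]
In particular $\ch(a(\phi))=d\phi$.

\hd{Proof} The classes $\CS(\nabla^0,\nabla^1)$ form a group, by direct sum and interchange. As in [5] and [6], consider $\nabla=d-2\pi i f\,dg$ on the trivial line bundle, for functions $f,g$. It has $\CS(d,\nabla)=f\,dg$ and $\ch(\nabla)=1+df\wedge dg$. So the group contains every $f\,dg$ and, by tensoring, is closed under multiplication by every $df\wedge dg$. It therefore contains all forms $f\,dg_0\wedge\dots\wedge dg_{2m}$. Embedding $X$ in Euclidean space shows that every odd form is a finite sum of these.

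If $\CS(\nabla_E^0,\nabla_E^1)=\CS(\nabla_F^0,\nabla_F^1)$, then $\nabla_E^1\oplus\nabla_F^0$ and $\nabla_E^0\oplus\nabla_F^1$ are $\CS$ equivalent. So the formula defines $a$. After stabilizing, any element of the kernel is a difference of two connections on one bundle.\done

A SAC is a compact manifold $M$ with a complex structure on its stable tangent bundle. It is \textbf{enriched} if that bundle has a connection, and then it has a Todd form $\Todd(M)$. For closed $M$ the Todd genus is $\td(M)=\int_M\Todd(M)$. It is multiplicative, and $\td(\C P^1)=1$.\footnote{We use the series $x/(1-e^{-x})$. For the series $x/(e^x-1)$, replace $\C P^1$ by its negative and the Thom class by its conjugate, up to sign. The arguments are the same.} Let $\Omega_*(Y)$ be the SAC bordism of $Y$, a module over $\Omega_*=\Omega_*(pt)$. We quote three classical facts.

\textbf{(A)} $\Omega_*(\;)$ is a homology theory [13], and $\Omega_{odd}=0$ [14].

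\textbf{(B)} $\tilde K(S^n)=0$ for $n$ odd. For $n$ even, $\int_{S^n}\ch$ is an isomorphism $\tilde K(S^n)\to\Z$ [15].

\textbf{(C)} A complex bundle $\nu$ over a finite complex, with disk and sphere bundles $D\nu$ and $S\nu$, has a natural class $u_\nu\in K(D\nu,S\nu)$ with $\ch(u_\nu)=U_\nu\cdot\Todd(\nu)^{-1}$, where $U_\nu$ is the Thom class in cohomology [15].

If a closed even-dimensional SAC $M$ is embedded in a sphere with complex normal bundle $\nu$, then by (C) the number $\int_M\ch(E)\wedge\Todd(M)$ is the integral of $\ch(E\cdot u_\nu)$ over the sphere. So (B) gives the usual integrality
\[
0.1)\qquad\int_M\ch(E)\wedge\Todd(M)\in\Z.
\]

\section*{\S1. Construction of the $\hat K$-character of a bundle with connection}

The following standard fact applies to complex Grassmannians, to $BU(r)$ and $BU$, and to their products.

\hd{Proposition 2} Let $B$ be a CW complex with only even cells, finitely many in each dimension. There are classes $b_j\in\Omega_*(B)$, one for each cell and of the same dimension, such that for every $Y$ each element of $\Omega_*(Y\times B)$ is uniquely a finite sum $\sum v_j\times b_j$ with $v_j\in\Omega_*(Y)$. In particular $\Omega_*(B)$ is free over $\Omega_*$, and $\Omega_{odd}(B)=0$.

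\hd{Proof} The last sentence follows from the case $Y=pt$ and (A). Since cycles are compact, it suffices to pass from a finite $B$ to $B'=B\cup e^{2m}$. By induction the attaching sphere bounds in $B$. Gluing a filling to the cell gives a closed cycle $b$ in $B'$. The composite
\[
\Omega_{*-2m}(Y)\xrightarrow{\;\times b\;}\Omega_*(Y\times B')\longrightarrow\Omega_*(Y\times B',Y\times B)
\]
is the suspension isomorphism. So the exact sequence of the pair splits, and $\Omega_*(Y\times B')$ is the direct sum of $\Omega_*(Y\times B)$ and $\Omega_{*-2m}(Y)\times b$.\done

\hd{Definition} A \textbf{cycle} in $X$ is a closed odd-dimensional enriched SAC $V$ with a smooth map to $X$. A \textbf{$\hat K$-character} is a function $\chi$ from cycles to $\F/\Z$, additive under disjoint union, which obeys two rules.

\textit{i}) (Product rule) $\chi(Q\times V)=\td(Q)\,\chi(V)$ for each closed even-dimensional enriched SAC $Q$, where the product has the direct sum connection.

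\textit{ii}) (Boundary rule) There is a closed even form $C$ on $X$, the \textbf{variation form}, such that for each even-dimensional enriched SAC $W$ mapping to $X$,
\[
\chi(\partial W)=\int_W C\wedge\Todd(W)\quad\bmod\Z.
\]

Maps and connections can be made product-like near $\partial W$ by pulling back under a self-map of $W$ that collapses a collar. This changes neither boundary values nor integrals, and we do it without comment.

\hd{Construction} Let $(E,\nabla)$ be given over $X$, and let $V$ be a cycle. Since $\Omega_{odd}(BU(r))=0$, we have $V=\partial W$ for a SAC $W$ over which the pullback of $E$ extends. Extend both connections and put
\[
\chi_{E,\nabla}(V)=\int_W\ch(\nabla)\wedge\Todd(W)\quad\bmod\Z.
\]
Two fillings glue to a closed SAC, so by 0.1) they give the same value.

\hd{Proposition 3}

a) The construction defines a natural homomorphism $x\mapsto\chi_x$ from $\hat K(X)$ to $\hat K$-characters. The character $\chi_x$ has variation form $\ch(x)$, and
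\[
1.1)\qquad\chi_{a(\phi)}(V)=\int_V\phi\wedge\Todd(V)\quad\bmod\Z.
\]
b) A $\hat K$-character has only one variation form.

c) The $\hat K$-characters with variation form zero are the homomorphisms $\chi:\Omega_{odd}(X)\to\F/\Z$ satisfying $\chi(Av)=\td(A)\,\chi(v)$ for $A\in\Omega_*$.

d) If $H:I\times X\to X$ is a smooth homotopy, $x\in\hat K(X)$, and $\chi$ has variation form $C$, then
\[
H_1^*x-H_0^*x=a\Big(\int_IH^*\ch(x)\Big),\qquad H_1^*\chi-H_0^*\chi=\chi_{a(\phi)}\quad\text{with }\phi=\int_IH^*C.
\]

\hd{Proof} a) For rule \textit{i}) use the filling $Q\times W$, and for rule \textit{ii}) use $W$ itself. Two bundles have a common filling, because $\Omega_{odd}(BU(r)\times BU(r'))=0$, so the construction is additive. Attaching the collar $I\times V$, carrying $\bar\nabla$, turns a filling for $\nabla^0$ into one for $\nabla^1$. It adds $\int_V\CS(\nabla^0,\nabla^1)\wedge\Todd(V)$ to the integral. This proves both invariance under $\CS$ equivalence and 1.1).

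b) Let $C$ be a variation form of the zero character. Apply \textit{ii}) to a disk $D^{2m}\to X$ with the trivial connection, where $m>0$. The integral of $C$ is an integer, and contracting the map shows that it is zero. So $C$ vanishes in positive degrees. Now map $D^2$ to a point $z$. As its connection varies, $t=\int_{D^2}\Todd(D^2)$ takes every real value, and $t\,C(z)$ is always an integer. So $C(z)=0$.

c) Any bordism can be smoothed and enriched compatibly with its boundary. So rule \textit{ii}) with $C=0$ says exactly that $\chi$ is a bordism invariant.

d) The first formula is the definition of $\CS$, applied to $H^*\nabla$. The second is rule \textit{ii}) for $I\times V$.\done

\section*{\S2. Algebraic Topology of cycles crossing a handle of odd index}

A SAC $Q$ of Todd genus zero need not bound. The next proposition says that one can alter the underlying manifolds of all cycles in a Grassmannian, linearly and without changing their Todd genera, so that $Q$ is replaced by zero.

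\hd{Proposition 4} Let $Q$ be a closed even-dimensional SAC with $\td(Q)=0$. Let its SAC structure be given by an embedding in a sphere $S$ with complex normal bundle $\nu$ of positive rank, and let $g:Q\to B$ be a map to a finite Grassmannian classifying $\nu$. Then there is an $\Omega_*$-linear map $\lambda:\Omega_*(B)\to\Omega_*$, not required to preserve dimension, such that
\[
\td(\lambda[M,h])=\td(M)\quad\text{for all }h:M\to B,\qquad\text{and}\qquad\lambda[Q,g]=0.
\]

\hd{Proof} Let $\gamma$ be the tautological bundle on $B$, and represent $u_\gamma$ by a map $u:(D\gamma,S\gamma)\to(BU,*)$. Given $h:M\to B$, the disk bundle of $h^*\gamma$ is a SAC with stable tangent bundle $TM\oplus h^*\gamma$, and $u$ maps it to $(BU,*)$. This defines an $\Omega_*$-linear map
\[
\Theta:\Omega_*(B)\to\Omega_*(BU,*).
\]
A map of a SAC $(P,\partial P)\to(BU,*)$ gives a class $\xi\in K(P,\partial P)$ and a bordism invariant $\ind=\int_P\ch(\xi)\Todd(P)$. We have $\ind(Az)=\td(A)\ind(z)$ for $A\in\Omega_*$. By (C),
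\[
\ind\Theta[M,h]=\td(M).
\]
By Proposition 2 the module $\Omega_*(BU,*)=\Omega_*(BU)/\Omega_*$ has a basis $z_j$ represented by closed manifolds, and $\ind(z_j)\in\Z$ by 0.1). Define an $\Omega_*$-linear map $\ell:\Omega_*(BU,*)\to\Omega_*$ by
\[
\ell\Big(\sum A_jz_j\Big)=\sum\ind(z_j)\,A_j.
\]
Then $\td\circ\,\ell=\ind$, so $\lambda=\ell\circ\Theta$ has the first property.

For $[Q,g]$ the disk bundle is a tubular neighborhood of $Q$ in $S$. Sending its complement to the base point gives a map $S\to BU$ which also represents $\Theta[Q,g]$. Since $\Todd(S)=1$, the integral of its Chern character is $\ind\Theta[Q,g]=\td(Q)=0$. By (B) the map is null homotopic. Hence $\Theta[Q,g]=0$.\done

A smooth map $p:Y\to S^k$ defines an $\Omega_*$-linear map
\[
2.1)\qquad q:\Omega_*(Y)\longrightarrow\Omega_*(S^k,*)\cong\Omega_{*-k}.
\]
It sends $f:V\to Y$ to the inverse image $Q\subset V$ of a regular value of $p\circ f$. The normal bundle of $Q$ in $V$ is framed, so the stable tangent bundle of $Q$ is the restriction of that of $V$.

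\hd{Proposition 5} Let $k$ be odd. Suppose a homomorphism $\chi:\Omega_{odd}(Y)\to\F/\Z$ satisfies $\chi(Av)=\td(A)\,\chi(v)$ and vanishes on the kernel of $q$. Then there is $s\in\F$ such that $\chi(v)=s\cdot\td(qv)\bmod\Z$ for all $v$.

\hd{Proof} Every homomorphism from a subgroup of $\Z$ to $\F/\Z$ is multiplication by some $s\in\F$. So it is enough to show that $\td(qv)=0$ implies $\chi(v)=0$. Multiplying the homogeneous components of $v$ by powers of $\C P^1$ changes neither number. We may therefore take $v=[V,f]$ with $V$ of a single dimension $n\ge k$.

Choose a complex bundle $\nu$ of rank $r>n$ inverse to the stable tangent bundle of $V$, and classify it by a map $g:V\to B$ to a finite Grassmannian. Then $\nu|Q$ is inverse to the stable tangent bundle of $Q$. As $r$ is large, it is the normal bundle of an embedding $Q\subset S^{n-k+2r}$ giving the SAC structure. Take $\lambda$ from Proposition 4. By Proposition 2 we can write
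\[
[V,(f,g)]=\sum v_j\times b_j\quad\text{in }\Omega_*(Y\times B),\qquad v_j\in\Omega_{odd}(Y).
\]
Let $M_j\in\Omega_*$ be the manifold underlying $b_j$. Projecting this equation to $Y$, and taking the inverse image of a regular value in $S^k$, give respectively
\[
v=\sum M_j\,v_j\qquad\text{and}\qquad[Q,g]=\sum q(v_j)\,b_j.
\]
Put $v'=\sum\lambda(b_j)\,v_j$. Since $\lambda(b_j)$ and $M_j$ have the same Todd genus, $\chi(v')=\chi(v)$. On the other hand
\[
q(v')=\sum q(v_j)\,\lambda(b_j)=\lambda[Q,g]=0,
\]
so $\chi(v')=0$.\done

\hd{Remark} Proposition 5 could also be deduced from the theorem of Conner and Floyd. The map $\ell$ plays the part of the first Chern class in cobordism in their argument [4].

\section*{\S3. Classes extend over handles, and the map to $\hat K$-characters is a bijection}

Let $X\subset X'$ be compact regular sublevel sets of a Morse function, with exactly one critical point between them, of index $k$. We allow $X$ to be empty. Then $X'$ deformation retracts to $X\cup D^k$, where the core $D^k$ is a smooth disk meeting $X$ in its boundary $S^{k-1}$ [16, \S3]. Choose a smooth map $p:X'\to S^k$ which sends $X$ to the base point and has degree one on the core. It induces a homotopy equivalence $X'/X\simeq S^k$.

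\hd{Proposition 6 (Extension)} Let $\chi$ be a $\hat K$-character on $X'$, and let $x\in\hat K(X)$ satisfy $\chi_x=\chi|X$. Then there is $x'\in\hat K(X')$ with $x'|X=x$ and $\chi_{x'}=\chi$.

\hd{Proof} At each stage $C$ denotes the variation form of the current $\chi$.

\textit{Step 1. Reduction to $x=0$.} The class underlying $x$ extends to $K(X')$ if it vanishes in $\tilde K(S^{k-1})$. For even $k$ there is nothing to check, by (B). For odd $k$, Proposition 3b) gives $\ch(x)=C|X$, so
\[
\int_{S^{k-1}}\ch(x)=\int_{D^k}dC=0,
\]
and (B) applies again. Choosing connections, we get $y\in\hat K(X')$ with $x-y|X=a(\phi)$ for some odd form $\phi$ on $X$, by Proposition 1. Extend $\phi$ to $X'$. Then $y+a(\phi)$ restricts to $x$.

Subtracting its character, we may assume $x=0$ and $\chi|X=0$, so that $C|X=0$. We remain free to subtract the character of any class which restricts to zero on $X$.

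\textit{Step 2. Reduction to $C=0$.} Put $m=\int_{D^k}C$. For odd $k$ this is zero, since $C$ is even. For even $k$, apply the boundary rule to the core with the trivial connection. Its boundary lies in $X$, where $\chi$ vanishes, so $m$ is an integer. By (B) there is $\beta\in\hat K(S^k)$ of rank zero at the base point with $\int_{S^k}\ch(\beta)=m$. The class $p^*\beta$ restricts to zero on $X$, and subtracting its character makes $m=0$.

The forms vanishing on $X$ compute $H^*(X',X;\F)$, which is one dimensional and is detected by integration over the core. So now $C=d\phi$ for an odd form with $\phi|X=0$. Subtracting the character of $a(\phi)$ makes $C=0$.

\textit{Step 3. The case $C=0$.} By Proposition 3c), $\chi$ is a homomorphism on $\Omega_{odd}(X')$ obeying the product rule. It vanishes on the image of $\Omega_{odd}(X)$. By the exact sequence of the pair, this image is the kernel of the map $q$ of 2.1).

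If $k$ is even, $q$ takes $\Omega_{odd}(X')$ into $\Omega_{odd}=0$. So $\chi=0$, and we take $x'=0$.

If $k$ is odd, let $\omega$ be a $k$-form on $S^k$ with integral one. Its pullback to a cycle $V$ is Poincar\'e dual to the inverse image $Q$ of a regular value. By Proposition 5,
\[
\chi(V)=s\cdot\td(Q)=\int_Vs\,p^*\omega\wedge\Todd(V)\quad\bmod\Z.
\]
By 1.1) this is the character of $x'=a(s\,p^*\omega)$, which restricts to zero on $X$.\done

\hd{Proof of Theorem DG} First consider a compact domain $N\subset\R^n$ with smooth boundary. Choose a Morse function on $\R^n$ with distinct critical values, equal to $|z|^2$ far from the origin, which has $N$ as a regular sublevel set. It gives a chain of regular sublevel sets
\[
\emptyset=X_0\subset\dots\subset X_j=N\subset\dots\subset X_l,
\]
with one critical point between consecutive terms and none outside $X_l$. The last term is a deformation retract of $\R^n$, so it is contractible.

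\textit{Surjectivity.} Given $\chi$ on $N$, start with $0\in\hat K(X_0)$ and apply Proposition 6 to $\chi|X_1,\dots,\chi|X_j$ in turn.

\textit{Injectivity.} Let $x\in\hat K(N)$ have $\chi_x=0$. Apply Proposition 6 to the zero characters of $X_{j+1},\dots,X_l$ in turn. This extends $x$ to $x'\in\hat K(X_l)$ with $\chi_{x'}=0$, and so with $\ch(x')=0$. In particular $x'$ has rank zero, and it vanishes in $K(X_l)=\Z$. Thus $x'=a(\phi)$ with $d\phi=0$. A closed odd form on $X_l$ is exact, so $x'=0$ and $x=0$.

Now let $X$ be homotopy equivalent to a finite complex. That complex is a retract of a compact smooth domain $N$ in some $\R^n$. So there are smooth maps $\iota:X\to N$ and $\rho:N\to X$, and a smooth homotopy from $\rho\iota$ to the identity. We apply Proposition 3d) to this homotopy. If $\chi_x=0$, then $\ch(x)=0$ and, by the case just proved, $\rho^*x=0$. Hence $x=\iota^*\rho^*x=0$. If $\chi$ is any $\hat K$-character on $X$, then $\rho^*\chi=\chi_y$ for some $y\in\hat K(N)$. Hence $\chi=\iota^*\rho^*\chi+\chi_{a(\phi)}$ is the character of $\iota^*y+a(\phi)$.\done

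\section*{\S4. Corollaries for flat classes, Chern characters, and topological $K$-theory}

Let $\bar\Omega_*(X)$ be the $\Z/2$-graded quotient of $\Omega_*(X)$ by the elements $Av-\td(A)v$. The \textbf{periods} of a closed form $C$ are the numbers $\int_MC\wedge\Todd(M)$, for closed SACs $M$ mapping to $X$. The statements below are all found in [1]. The first is immediate from Theorem DG and Proposition 3.

\hd{Corollary 1} The kernel of $\ch$ on $\hat K(X)$ is isomorphic to $\Hom(\bar\Omega_{odd}(X),\F/\Z)$.

\hd{Corollary 2} A closed odd (respectively even) form has integer periods exactly when it represents the Chern character of an element of $K^{-1}(X)$ (respectively $K(X)$).

\hd{Proof} The odd Chern characters are the classes $\CS(d,g^*d)$, for automorphisms $g$ of trivial bundles, and $a$ kills them. By 1.1) and Theorem DG, a closed odd form $\phi=\CS(\nabla^0,\nabla^1)$ has integer periods exactly when $a(\phi)=0$. In that case, after stabilizing, the bundle is trivial and $\nabla^1$ is $\CS$ equivalent to some $g^*\nabla^0$. Since $\CS(g^*d,g^*\nabla^0)=\CS(d,\nabla^0)$, we get $\phi=\CS(\nabla^0,g^*\nabla^0)=\CS(d,g^*d)$.

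Let $C$ be even with integer periods. The periods of $dt\wedge C$ on $(\R/\Z)\times X$ are periods of $C$, taken over inverse images of a point of the circle. So $dt\wedge C$ represents the Chern character of an element of $K^{-1}(S^1\times X)\cong K^{-1}(X)\oplus K(X)$. Its second component has Chern character $[C]$. The converse is 0.1).\done

\hd{Corollary 3} There is an exact sequence
\[
0\to\Ext(\bar\Omega_{odd}(X),\Z)\to K(X)\xrightarrow{\text{periods of }\ch}\Hom(\bar\Omega_{even}(X),\Z)\to0.
\]

\hd{Proof} Take $\F=\R$. Rational stable homotopy is rational homology, so $\Omega_*(X)\otimes\Q$ is free over $\Omega_*\otimes\Q$ on framed cycles representing a basis of $H_*(X;\Q)$. Periods therefore identify $H^*(X;\R)$ with $\Hom(\bar\Omega_*(X),\R)$, and the right hand map is onto by Corollary 2. Its kernel consists of the classes with exact Chern character form. By Proposition 1 this is the quotient of the group in Corollary 1 by the elements $a(\phi)$ with $\phi$ closed. That quotient is the cokernel of $\Hom(\bar\Omega_{odd}(X),\R)\to\Hom(\bar\Omega_{odd}(X),\R/\Z)$, which is the stated $\Ext$ group.\done

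\section*{References}

\begin{enumerate}
\item Simons, James and Sullivan, Dennis. ``Characters for Complex Bundles and their Connections''. arXiv:1803.07129. 2018.

\item Simons, James and Sullivan, Dennis. ``Differential Characters for $K$-theory''. In Metric and Differential Geometry, Progress in Math. 297. 2012. pp. 353-361.

\item Cheeger, Jeff and Simons, James. ``Differential Characters and Geometric Invariants''. In Lecture Notes in Math. 1167. Springer. 1985.

\item Conner, P. E. and Floyd, E. E. ``The Relation of Cobordism to $K$-Theories''. Lecture Notes in Math. 28. Springer. 1966.

\item Simons, James and Sullivan, Dennis. ``Structured Vector Bundles Define Differential $K$-theory''. Clay Math. Proc. 11. 2010. pp. 579-599.

\item Pingali, Vamsi and Takhtajan, Leon. ``On Bott-Chern Forms and their Applications''. Math. Ann. 360. 2014. pp. 519-546.

\item Freed, Daniel. ``$\Z/k$-Manifolds and Families of Dirac Operators''. Invent. Math. 92. 1988. pp. 243-254.

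\item Hu, Jiahao. ``Invariants of Real Vector Bundles''. arXiv:2310.05061. 2023.

\item Su, Tan. ``Index Invariants and Eta Invariants Determine Differential $KO$ Theory in Degrees that are Multiples of 8''. arXiv:2511.19904. 2025.

\item Lott, John. ``$\R/\Z$ Index Theory''. Comm. Anal. Geom. 2. 1994. pp. 279-311.

\item Benameur, Moulay-Tahar and Maghfoul, Mohamed. ``Differential Characters in $K$-theory''. Differential Geom. Appl. 24. 2006. pp. 417-432.

\item Yamashita, Mayuko. ``Invertible QFTs and Differential Anderson Duals''. arXiv:2304.08833. 2023.

\item Stong, Robert. ``Notes on Cobordism Theory''. Princeton University Press. 1968.

\item Milnor, John. ``On the Cobordism Ring $\Omega^*$ and a Complex Analogue, I''. Amer. J. Math. 82. 1960. pp. 505-521.

\item Karoubi, Max. ``$K$-Theory: An Introduction''. Springer. 1978.

\item Milnor, John. ``Morse Theory''. Annals of Math. Studies 51. Princeton University Press. 1963.
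\end{enumerate}

\end{document}
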